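\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\D}{\mathfrak D}
\newcommand{\M}{\mathfrak M}
\newcommand{\tw}{\mathfrak t}
\newcommand{\lin}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
\newcommand{\R}{\mathfrak R}
\newcommand{\X}{\mathcal X}
\newcommand{\Br}{\mathcal B}
\newcommand{\MM}{\mathbb M}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\h}{h}
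\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\rk}{rk}

\title{Which twisted modular operads are modules\\ over a Brauer properad?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stoll described the modular operads twisted by a tensor power over the edges as modules over a Brauer properad. We give necessary and sufficient conditions on a hyperoperad for such a description to exist. They come from a classification, for every $d\ge1$, of the hyperoperads that have invertible structure maps and dimension $d^e$ on graphs with $e$ edges. Up to a coboundary, these are tensor powers over the edges, except for one further datum located at vertices of genus one and valence one. This datum can be non-trivial in every rank $d\ge2$. We also extend the identification of the Feynman transform with the cobar construction to all finite-dimensional twists.
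\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A hyperoperad, in the sense of Getzler--Kapranov \cite{GK}, assigns a complex $\D(G)$ to each stable graph $G$. It supplies the coefficients for the compositions of a twisted modular operad. Stoll \cite{Sto} considered the hyperoperads $\h(\tw)(G)=\tw^{\otimes E(G)}$, where $\tw$ is a differential graded $\Sigma_2$-module, called a \emph{twist}. He proved that modular $\h(\tw)$-operads are modules over the \emph{Brauer properad} $\Br_\tw$, which is freely generated by $\tw$ in two inputs and no outputs. For one-dimensional $\tw$ he identified the Feynman transform with a cobar construction. He also checked that the hyperoperads named in \cite{GK} lie in his family up to a coboundary.

The aim of this paper is to replace that explicit family by intrinsic conditions which are both necessary and sufficient. We work with differential graded vector spaces over a field $k$ of characteristic $0$. We call a hyperoperad \emph{uniform of rank} $d\ge1$ if its structure maps are isomorphisms and $\dim\D(G)=d^{|E(G)|}$ for all $G$.

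\begin{introthm}[see Theorem~\ref{thm:main}]\label{thm:A}
For a hyperoperad $\D$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\D$ is uniform, and the two edges of the lollipop graph $\Lambda$ are independent.
\item $\D\cong\h(\tw)\otimes\D_\lin$ for a non-zero finite-dimensional twist $\tw$ and a coboundary $\D_\lin$.
\item $\D$ has a Brauer presentation.
\end{enumerate}
In this case, whatever the rank, the Feynman transform of a modular $\D$-operad of finite type corresponds to the cobar construction of the dual Brauer comodule.
\end{introthm}

Two terms need explanation. A \emph{Brauer presentation} is an equivalence between stable modules over some $\Br_\tw$ and modular $\D$-operads. It must change underlying objects only by tensoring with lines, and it must commute with tensoring by ordinary modular operads (Definition~\ref{def:presentation}). For independence, note that a graph with two edges $a$ and $b$ gives two factorizations
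\[ \D(G/a)\otimes\D(a)\;\cong\;\D(G)\;\cong\;\D(G/b)\otimes\D(b). \]
The edges are \emph{independent} if the operators on $\D(a)$ commute with those on $\D(b)$. There are three trivalent graphs with two edges:
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (0,0)--(2,0) (0,0)--(-0.4,0.4) (0,0)--(-0.4,-0.4) (1,0)--(1,0.5) (2,0)--(2.4,0.4) (2,0)--(2.4,-0.4);
\draw (5.5,0) circle (0.5); \draw (5,0)--(4.5,0) (6,0)--(6.5,0);
\draw (9,0)--(10,0) (9,0)--(8.6,0.4) (9,0)--(8.6,-0.4); \draw (10.4,0) circle (0.4);
\foreach \x in {0,1,2,5,6,9,10} \fill (\x,0) circle (2pt);
\node at (1,-1) {$P$}; \node at (5.5,-1) {$C$}; \node at (9.7,-1) {$\Lambda$};
\end{tikzpicture}
\end{center}
Our main technical result is that uniformity alone forces independence in $P$ and $C$. It does not force independence in $\Lambda$, and the possible failures can be described completely. They are recorded by a subalgebra $\X\subseteq\End(\tw\otimes\tw)$, which we call a \emph{tail structure} (Definition~\ref{def:tail}). Each pair $(\tw,\X)$ defines a uniform hyperoperad $\h(\tw,\X)$, and the \emph{standard} tail structure $1\otimes\End(\tw)$ gives $\h(\tw)$.

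\begin{introthm}[see Theorem~\ref{thm:class} and Example~\ref{ex:tail}]\label{thm:B}
For every $d\ge1$, the assignment $(\tw,\X)\mapsto\h(\tw,\X)$ induces a bijection between
\begin{itemize}
\item $d$-dimensional twists with a tail structure, up to isomorphism and tensoring with one-dimensional twists of even degree, and
\item uniform hyperoperads of rank $d$, up to isomorphism and coboundaries.
\end{itemize}
Non-standard tail structures exist for every $d\ge2$.
\end{introthm}

\begin{remark*}[see Corollaries~\ref{cor:genus} and~\ref{cor:vanish}]
The condition on $\Lambda$ is automatic if $d=1$, and also if $\D$ ignores the genus labels. For an arbitrary uniform $\D$, the description by Brauer modules holds for those modular $\D$-operads that vanish in genus one and arity one.
\end{remark*}

One might hope that invertibility of the structure maps is enough for a Brauer presentation, at least when the values are non-zero and finite-dimensional. Theorem~\ref{thm:B} shows that this is false. It also fails for a second reason: Example~\ref{ex:jacobi} has invertible structure maps and dimension $2^{|V(G)|-1}$. On trees that example is uniform, yet the edges of $P$ are not independent. So the analogue of our rigidity for cyclic operads is false, and any proof has to use graphs with cycles.

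Our proof embeds $P$ in a graph with many loops and legs, where a symmetric group acts by exchanging edges. Comparing such an exchange with a symmetry of a dumbbell shows that it has almost maximal tensor rank. A tensor power argument removes the word ``almost'', and independence follows. The remaining steps propagate this to all graphs.

\paragraph{Related work.}
The closest earlier work is \cite{Sto}, whose main theorem gives the implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:A}, and the statement on the Feynman transform in rank one. The new content is the converse direction and Theorem~\ref{thm:B}. Given the methods of \cite{Sto}, the extension of the Feynman transform statement to higher rank is formal. Hyperoperads have been generalized to Feynman categories by Kaufmann--Ward \cite{KW}. For other approaches to odd modular operads and to twisted Brauer categories, see Batanin--Markl \cite{BM} and Powell \cite{Pow}.

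We need the rank one case of Theorem~\ref{thm:B} as an ingredient, and prove it in Appendix~\ref{app}. We claim no novelty for that case. It is close in spirit to Steinebrunner's computations for the surface category \cite{Ste}. Its topological step adapts an argument of Putman recorded by Allcock--Corey--Payne \cite{ACP}. The idea of studying one tensor factor through its support in another is borrowed from the index theory of quantum cellular automata, see Gross--Nesme--Vogts--Werner \cite{GNVW}. Our tensor rank is known in that field as the operator Schmidt rank.

\section{Hyperoperads}

This section fixes our conventions and recalls what we need from \cite{GK} and \cite{Sto}. It then attaches an algebra to each set of edges. The Koszul sign rule applies throughout. In particular, ``commute'' and ``commutant'' are meant in the graded sense.

\subsection{Stable graphs}

A \emph{stable graph} is a connected graph with legs, with a genus $g(v)\ge0$ at each vertex such that $2g(v)-2+n(v)>0$, where $n(v)$ is the valence. Isomorphisms may permute the legs. The \emph{type} of a graph or vertex is the pair $(g,n)$ formed by its genus and its number of legs, respectively flags. Its \emph{complexity} is $3g-3+n$. The complexity of a graph is its number of edges plus the sum of the complexities of its vertices.

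For $I\subseteq E(G)$ we write $G/I$ for the contraction, and call $G$ a \emph{refinement} of $G/I$. Cutting each edge outside $I$ into two legs leaves one component $G_v$ for each vertex $v$ of $G/I$, the \emph{fibre} over $v$. If $I$ is connected, the fibre containing it is the graph \emph{spanned} by $I$.

\begin{definition}
A vertex is \emph{trivalent} if it has type $(0,3)$, and a graph is trivalent if all its vertices are. A \emph{tadpole loop} is a loop at a trivalent vertex. If the third flag at that vertex belongs to an edge, this edge is the \emph{stem} of the loop. A \emph{tail} is a vertex of type $(1,1)$. A graph is \emph{tail-free} if it has no tails and is not itself of type $(1,1)$.
\end{definition}

\begin{notation}
Besides $P$, $C$ and $\Lambda$, we use the following trivalent graphs:
\begin{itemize}[nosep]
\item $K$, two vertices joined by one edge, and $Q$, one vertex with a loop;
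\item $\Delta$, the triangle with three legs;
\item $C^+$, obtained by attaching a trivalent vertex to one leg of $C$;
\item the \emph{dumbbell}, two tadpole loops with a common stem.
\end{itemize}
We write $K'$, $O$ and $O'$ for the one-edge contractions of $P$, $C$ and $\Delta$. Thus $O$ and $O'$ are loops at vertices of types $(0,4)$ and $(0,5)$. Contracting the stem of $\Lambda$ also gives $O$. The \emph{swap} of $C$ exchanges its edges and fixes its vertices and legs. The \emph{flip} of a loop exchanges its two flags.
\end{notation}

Every tadpole loop has a stem, except in $Q$. Every stable graph has a trivalent refinement. A \emph{Whitehead move} on a trivalent graph contracts a non-loop edge and refines the resulting vertex again. Any two trivalent graphs of the same type with numbered legs are connected by Whitehead moves and isomorphisms preserving the numbering; see \cite{HT} and \cite[Proposition 3.3.2]{Cap}.

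\subsection{Hyperoperads and the Brauer properad}

\begin{definition}[{\cite[\S4]{GK}}]
A \emph{hyperoperad} is a functor $\D$ from the groupoid of stable graphs to differential graded vector spaces, together with natural maps
\[ \nu_{G,I}\colon \D(G/I)\otimes\bigotimes_{v\in V(G/I)}\D(G_v)\longrightarrow\D(G). \]
On graphs without edges, $\D$ is the constant functor $k$. The maps $\nu_{G,I}$ are identities for $I=\emptyset$ and $I=E(G)$, and they are associative for $I\subseteq J$. A \emph{cocycle} is a uniform hyperoperad of rank one.
\end{definition}

A \emph{modular $\D$-operad} is an algebra over the monad on stable $\Sigma$-modules given by
\[ \MM_\D W(\!(g,n)\!)=\bigoplus_G\big(\D(G)\otimes W(G)\big)_{\Aut(G)},\qquad W(G)=\bigotimes_{v\in V(G)}W(\!(g(v),\Leg(v))\!). \]
Here $G$ runs over graphs of type $(g,n)$ with numbered legs, and automorphisms preserve the numbering. For the trivial hyperoperad we write $\MM$. A stable $\Sigma$-module $\lin$ that is one-dimensional in each stable type is called \emph{invertible}. It defines the \emph{coboundary} $\D_\lin(G)=\lin(\!(g,\Leg(G))\!)\otimes\lin(G)^{-1}$. The functor $\lin\otimes-$ is an equivalence from modular $\D$-operads to modular $\D\otimes\D_\lin$-operads.

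For a twist $\tw$ with involution $\tau$, the hyperoperad $\h(\tw)$ has one factor $\tw_e$ for each edge $e$. An orientation of $e$ identifies $\tw_e$ with $\tw$, and reversing it acts by $\tau$. The structure maps reorder the factors. Let $\R$ be the one-dimensional twist in degree $1$ with trivial action. Then $\h(\R^{-1})$ is the dualizing cocycle $\mathfrak K$ of \cite{GK}. By a \emph{$\Br_\tw$-module} we mean a stable, weight-graded, purely outgoing left module in the sense of \cite{Sto}.

\begin{theorem}[{\cite[\S4.5]{Sto}}]\label{thm:stoll}
Let weight $w$ correspond to genus $w+1$. For every twist $\tw$, the free module monad $\Br_\tw\boxtimes-$ is then isomorphic to $\MM_{\h(\tw)}$. This gives an equivalence $\Psi_\tw$ from $\Br_\tw$-modules to modular $\h(\tw)$-operads.
\end{theorem}

\subsection{The algebra of a set of edges}

From now until the end of Section~\ref{sec:edges}, let $\D$ be uniform of rank $d$.

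We use two standard facts about a non-zero finite-dimensional complex $X$. First, $\End(X)$ is a simple algebra with centre $k$. Second, for every differential graded $\End(X)$-module $W$, evaluation is an isomorphism
\begin{equation}\label{eq:morita}
\Hom_{\End(X)}(X,W)\otimes X\cong W.
\end{equation}

\begin{definition}
Put $A(G)=\End(\D(G))$. For $I\subseteq E(G)$, the isomorphism $\nu_{G,I}$ gives a decomposition of differential graded algebras
\[ A(G)=A^I\otimes A_I,\qquad A^I=A(G/I),\qquad A_I=\bigotimes_vA(G_v). \]
We call $A_I$ the \emph{algebra of $I$}. It has dimension $d^{2|I|}$ and commutant $A^I$. Two distinct edges $a$ and $b$ are \emph{independent} if $A_a$ and $A_b$ commute.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $I,J\subseteq E(G)$.
\begin{enumerate}[label=(\alph*)]
\item If $I\subseteq J$, then $A_I\subseteq A_J$, and $A_I$ can be computed in the fibres of $G\to G/J$. Moreover, $A_J\cap A^I$ is the algebra of $J\setminus I$ in $G/I$.
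\item If $I$ and $J$ have no vertex in common, then $A_I$ and $A_J$ commute.
\item An automorphism of $G$ that preserves $I$ acts as the product of its actions on $\D(G/I)$ and on $\bigotimes_v\D(G_v)$. If it induces the identity of $G/I$, it acts by an element of $A_I$.
\item If the edges in $I$ are pairwise independent, then $A_I=\bigotimes_{e\in I}A_e$.
\item If $e\notin I$, then a $d^2$-dimensional subalgebra of $A_{I\cup\{e\}}$ that commutes with $A_I$ is the algebra of $e$ in $G/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from associativity of $\nu$, and (c) from its naturality. In (d), the tensor product is simple, so it injects into $A_I$, and the dimensions agree. In (e), the subalgebra lies in $A_{I\cup\{e\}}\cap A^I$, which has dimension $d^2$.
\end{proof}

By (a), independence of two adjacent edges depends only on the graph they span. Parts (d) and (e) have the following consequence, which we call \emph{transfer}. Suppose that the edges of $I$ are independent of each other and of two further edges $a$ and $b$. Then $a$ and $b$ are independent in $G$ if and only if they are independent in $G/I$.

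\section{Independence of edges}\label{sec:edges}

We first prove that the edges of $P$ are independent. From this we deduce a tensor decomposition of $A(G)$ for trivalent $G$. Finally, we identify all its factors coherently with a single algebra $\End(\tw)$.

\subsection{The path with two edges}

Fix a graph $\Gamma$ and $J\subseteq E(\Gamma)$. The \emph{rank} $\rk(f)$ of $f\in A(\Gamma)$ is the least number of terms in an expression $f=\sum_ia_iz_i$ with $a_i\in A_J$ and $z_i\in A^J$.

\begin{lemma}\label{lem:rank}
Let $f,f'\in A(\Gamma)$ be homogeneous.
\begin{enumerate}[label=(\alph*)]
\item We have $\rk(ff')\le\rk(f)\rk(f')$. In particular, multiplication by a homogeneous unit of $A_J$ or of $A^J$ preserves the rank.
\item If $f\in A_{J\cup I}$ with $I\cap J=\emptyset$, then $\rk(f)\le d^{2|I|}$. If equality holds, then $A_J$ and $f$ generate $A_{J\cup I}$.
\end{enumerate}
\end{lemma}

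\begin{proof}
The terms of a minimal expression can be chosen homogeneous, and (a) follows by multiplying out. For (b), write $A_{J\cup I}=A_J\otimes(A_{J\cup I}\cap A^J)$. The second factor has dimension $d^{2|I|}$. Since $A_J$ is a graded matrix algebra, the $A_J$-bimodule generated by $f$ is $A_J\otimes\operatorname{span}(z_i)$ for a minimal expression, and this span has dimension $\rk(f)$.
\end{proof}

\begin{proposition}\label{prop:path}
The two edges of $P$ are independent.
\end{proposition}

\begin{proof}
Let $p_1,p_2,p_3$ be the vertices of $P$, with edges $c=p_1p_2$ and $e=p_2p_3$. Choose $r\ge1$ with
\begin{equation}\label{eq:r}
d^2(d^6-1)^r<d^{6r},
\end{equation}
and put $m=3r$.

\paragraph{An auxiliary graph.}
Add to $P$ two vertices $u$ and $u'$ of genus $0$, joined by an edge $b$, and attach all five legs of $P$ to $u$. Add a set $J=\{x_1,\dots,x_m\}$ of loops at $u$ and a set $J'=\{x'_1,\dots,x'_m\}$ of loops at $u'$. Finally, give $u$ and $u'$ respectively $N$ and $N+5$ legs. Call the result $\Gamma$, and orient its edges. It has $2m+8$ edges, independently of $N$.

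The least dimension of a non-trivial representation of the alternating group tends to infinity with the number of letters. We can therefore take $N$ odd and so large that the following holds.
\begin{itemize}
\item[$(*)$] Let $F$ be a stable graph with at most $2m+8$ edges and with at least $N$ legs at some vertex. Then even permutations of these legs act trivially on $\D(F)$.
\end{itemize}
Let $L=\{y_1,y_2,y_3\}$ be a triangle formed by $c$, an edge $p_1u$ and the edge $p_2u$. Put $S=J\cup J'\cup L$ and $R=E(\Gamma)\setminus S$. The set $R$ contains $e$ and connects all vertices of $\Gamma$.

\paragraph{Exchanging two edges.}
Let $x,y\in S$ be distinct. Suppose that $I\subseteq E(\Gamma)\setminus\{x,y\}$ is such that $x$ and $y$ are loops at the image of $u$ in $\Gamma/I$. Exchanging these two oriented loops is an automorphism of $\Gamma/I$. Let $\sigma_I(x,y)\in A^I$ be its action. By Lemma~\ref{lem:basic}(c),
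\begin{equation}\label{eq:where}
\sigma_I(x,y)\in A^I\cap A_{I\cup\{x,y\}}.
\end{equation}
This element does not depend on $I$. To see this, put $I^+=E(\Gamma)\setminus\{x,y\}$. On the unique fibre of $\Gamma/I\to\Gamma/I^+$, the automorphism is a double transposition of legs at the image of $u$. It acts trivially by $(*)$, so $\sigma_I(x,y)=\sigma_{I^+}(x,y)$.

Taking $I=R$ shows that these elements are the transpositions in an action of $\Sym(S)$ through $A^R$. In particular,
\begin{equation}\label{eq:commute}
\Sym(S)\text{ commutes with }A_e\subseteq A_R.
\end{equation}
Other choices of $I$ in \eqref{eq:where} give three further facts.
\begin{itemize}
\item The group $\Sym(J)$ acts through $A_J$: take $I=\emptyset$.
\item The group $\Sym(J'\cup L)$ acts through $A^J$: take $I=I^+$.
\item The transposition $(x_j\,y_j)$ lies in $A_{J\cup L}$: take $I=L\setminus\{y_j\}$.
\end{itemize}
Now consider the permutations
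\[ \pi=(x_1\,y_1)(x_2\,y_2)(x_3\,y_3)\in A_{J\cup L},\qquad \pi_i=\prod_{j=3i-2}^{3i}(x_j\,x'_j)\quad(1\le i\le r). \]
Each $\pi_i$ is conjugate to $\pi$ under $\Sym(J)\times\Sym(J'\cup L)$. Hence they all have the same rank $\rho$ with respect to $J$, and $\rho\le d^6$.

\paragraph{A lower bound for the rank.}
Let $H$ be the graph spanned by $J\cup\{b\}\cup J'$. It has $N+5$ legs at each of its two vertices. So it has an involution that exchanges $u$ with $u'$, and each oriented loop $x_j$ with $x'_j$. Let $\beta\in A(H)\subseteq A(\Gamma)$ be the action of this involution. We compute $\beta$ in two ways.

First contract $J\cup J'$. Then $\beta$ is the product of a unit of $A^J$ and the operator that exchanges the values of $\D$ on the two fibres. Each of these values has dimension $d^m$. In matrix units the exchange operator is $\sum_{i,j}\pm E_{ij}\otimes E_{ji}$. Hence $\rk(\beta)=d^{2m}=d^{6r}$.

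Next contract $b$. Then $\beta=\beta'\beta''$, where $\beta''\in A_b$ and $\beta'$ is the action on $\D(H/b)$. On $H/b$ the involution exchanges the loops and permutes the legs by $N+5$ transpositions. This number is even, so $(*)$ gives $\beta'=\pi_1\cdots\pi_r$. Since $A_b\subseteq A_{J\cup\{b\}}$, we have $\rk(\beta'')\le d^2$. Therefore
\[ d^{6r}=\rk(\beta)\le\rho^rd^2. \]
As $\rho$ is an integer, \eqref{eq:r} forces $\rho=d^6$.

\paragraph{Conclusion.}
By Lemma~\ref{lem:rank}(b), the algebra $A_{J\cup L}$ is generated by $A_J$ and $\pi$. The algebra $A_e$ commutes with $A_J$, because $e$ does not meet $u$. It commutes with $\pi$ by \eqref{eq:commute}. So it commutes with $A_c\subseteq A_{J\cup L}$. The edges $c$ and $e$ span $P$, which proves the claim.
\end{proof}

\subsection{Trivalent graphs}

The remaining commutation relations follow from Proposition~\ref{prop:path} by comparing different refinements of the same graph.

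\begin{lemma}\label{lem:loopless}
In a trivalent graph, any two edges that are not loops are independent. In a contraction of a loopless trivalent graph, any two edges are independent.
\end{lemma}

\begin{proof}
Two adjacent non-loop edges span $P$ or $C$, so for the first statement it remains to treat $C$. Any two edges of $\Delta$ span $P$. By transfer, the two edges of the graph $C'$ obtained by contracting one edge of $\Delta$ are independent. We also have $C'=C^+/c$, where $c$ is the separating edge, and $c$ spans $P$ with each of the other two edges. By transfer, the parallel edges of $C^+$ are independent, and they span $C$. The second statement follows from the first by transfer.
\end{proof}

\begin{notation}
Let $G\ne Q$ be trivalent. For a non-loop edge $e$, put $B_e=A_e$. For a loop $e$ with stem $s$, put $B_e=A_{\{e,s\}}\cap A^s$. In the second case $\{e,s\}$ spans $\Lambda$, so $B_e$ is a copy of $A(O)$.
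\end{notation}

\begin{lemma}\label{lem:trivalent}
Let $G\neq Q$ be trivalent. Then the algebras $B_e$ commute pairwise. If $I\subseteq E(G)$ contains the stem of each of its loops, then $A_I=\bigotimes_{e\in I}B_e$ and $A^I=\bigotimes_{e\notin I}B_e$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:loopless} covers two non-loop edges. Let $e$ be a loop with stem $s$. By definition $B_e$ commutes with $B_s$. Let $c\ne s$ be another non-loop edge. By Lemma~\ref{lem:basic}(e), $B_c$ and $B_e$ are the algebras of $c$ and $e$ in $G/s$. If these edges are adjacent in $G/s$, they span the contraction of $C^+$ along one of its parallel edges. So they are independent by Lemma~\ref{lem:loopless}.

Now let $e'$ be a second loop with stem $s'$, where $s=s'$ is allowed. By the previous paragraph, $B_e$ and $B_{e'}$ commute with $A_{\{s,s'\}}$. Hence they are the algebras of $e$ and $e'$ in $G/\{s,s'\}$. If these loops are adjacent there, they span a graph with one vertex of genus $0$, two loops, and at most one leg. This is a contraction of the theta graph, or of the theta graph with a leg attached in the middle of an edge. Lemma~\ref{lem:loopless} applies again.

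Thus the $B_e$ generate their tensor product. The two formulas follow by comparing dimensions.
\end{proof}

\begin{lemma}\label{lem:legs}
Let $F$ be one of $K$, $K'$, $O$ and $O'$. A permutation of the legs at a vertex of $F$ acts trivially on $A(F)$ by conjugation.
\end{lemma}

\begin{proof}
It suffices to treat a transposition. Attach the two legs in question to a new trivalent vertex, creating parallel edges $b$ and $b'$. The resulting graph is a contraction of a loopless trivalent graph, because $F$ is. So the algebra $A(F)$ of the original edge commutes with $A_{\{b,b'\}}$. The automorphism exchanging $b$ and $b'$ acts by an element of $A_{\{b,b'\}}$, and it restricts to the given transposition on $F$.
\end{proof}

\subsection{Tail-free graphs}

Orient the edge of $K$, and fix an involution of $K$ that exchanges the two vertices. This makes $\tw=\D(K)$ a twist of dimension $d$.

\begin{proposition}\label{prop:tailfree}
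For tail-free graphs $G$ there are isomorphisms of differential graded algebras
\[ \iota_G\colon\End(\h(\tw)(G))\longrightarrow A(G). \]
They are natural in $G$, and compatible with $\nu_{G,I}$ whenever $G$ and $G/I$ are tail-free.
\end{proposition}

\begin{proof}
We begin with a trivalent graph $G\neq Q$ and an oriented edge $e$, and define $\iota_e\colon\End(\tw)\to B_e$. If $e$ is not a loop, identify the graph it spans with $K$, preserving the orientation. By Lemma~\ref{lem:legs}, the resulting map does not depend on the identification.

For loops, write $O=C/b$ and let $a$ be the other edge of $C$. Since $a$ and $b$ are independent, we get an isomorphism
\[ \iota_O\colon\End(\tw)\xrightarrow{\ \iota_a\ }A_a=A^b=A(O). \]
The two refinements of $O$ to $C$ differ by a permutation of the legs. So $\iota_O$ depends only on the orientation of the loop, again by Lemma~\ref{lem:legs}. For a loop $e$ we let $\iota_e$ be $\iota_O$, using $B_e=A(O)$. All these maps are natural, and reversing $e$ composes $\iota_e$ with conjugation by $\tau$.

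\paragraph{Invariance under Whitehead moves.}
Let $b\ne e$ be a non-loop edge, and let $w$ be the four-valent vertex of $G/b$. By Lemma~\ref{lem:trivalent}, $\iota_e$ takes values in $A(G/b)$. We claim that this map does not depend on the refinement of $w$. This is clear if neither $e$ nor, when $e$ is a tadpole loop of $G/b$, its stem meets $w$. Three cases remain.
\begin{itemize}
\item The edge $e$ has exactly one flag at $w$. It spans $K'$ in $G/b$, and $\iota_e$ maps onto $A(K')$. The three refinements are permuted transitively by the leg permutations of $K'$, which act trivially on $A(K')$.
\item The edge $e$ is a loop at $w$. It spans $O$ in $G/b$. In $G$, the set $\{e,b\}$ spans $C$ or $\Lambda$, and in both cases $\iota_e=\iota_O$ by definition.
\item The edge $e$ is a tadpole loop whose stem $s$ ends at $w$. Then $B_e$ commutes with $A_{\{s,b\}}$, so $\iota_e$ maps onto the algebra of $e$ in $G/\{s,b\}$, which is $A(O')$. The three refinements are permuted transitively by the permutations of the other three flags at $w$. These are the legs of $O'$, so they act trivially on $A(O')$.
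\end{itemize}

\paragraph{General tail-free graphs.}
Write $G=\widehat G/I$ with $\widehat G$ trivalent. No fibre has type $(1,1)$, so $I$ contains the stem of each of its loops. Hence $A(G)=\bigotimes_{e\notin I}B_e$, and we put $\iota_G=\bigotimes_{e\notin I}\iota_e$. Any two choices of $\widehat G$ are connected by isomorphisms over $G$ and Whitehead moves inside the fibres. So $\iota_G$ is well defined and natural.

Suppose finally that $G/J$ is tail-free too. The same $\widehat G$ refines $G/J$, and it restricts to trivalent refinements of the fibres of $G\to G/J$. None of these has type $(1,1)$, so each contains the stems of its loops. Hence $\iota_G$, $\iota_{G/J}$ and the $\iota_{G_v}$ are built from the same maps $\iota_e$. This is the required compatibility.
\end{proof}

\section{Uniform hyperoperads and Brauer modules}

It remains to describe what happens at tails. We do this first, and obtain the classification. We then return to modules over the Brauer properad and prove the main theorem.

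\subsection{Tail structures}

For a tadpole loop $e$ with stem $s$, we always orient $s$ towards $e$. Given an orientation of $e$, a subalgebra $\X\subseteq\End(\tw\otimes\tw)$ then defines a subalgebra $\X_e\subseteq\End(\tw_s\otimes\tw_e)$.

\begin{definition}\label{def:tail}
A \emph{tail structure} on a twist $\tw$ of dimension $d$ is a differential graded subalgebra $\X\subseteq\End(\tw\otimes\tw)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\X\cong\End(X)$ for a complex $X$ of dimension $d$;
\item $1\otimes\tau\in\X$, so that $\X_e$ does not depend on the orientation of $e$;
\item for the two loops $e$ and $e'$ of the dumbbell, $\X_e$ and $\X_{e'}$ commute in $\End(\tw_e\otimes\tw_s\otimes\tw_{e'})$.
\end{enumerate}
The tail structure $1\otimes\End(\tw)$ is called \emph{standard}.
\end{definition}

We now construct a hyperoperad $\M=\h(\tw,\X)$. Choose $X$ and an isomorphism as in (i). Put $\M(Q)=X$, with the flip acting as $1\otimes\tau\in\End(X)$. The only other graph of type $(1,1)$ has no edges.

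For $G$ of any other type, let $T(G)$ be its set of tails. Let $\widetilde G$ be obtained by replacing each tail by a copy of $Q$ with an oriented loop. The algebras $\X_e$ of the new loops act on $\h(\tw)(\widetilde G)$. They commute, because two loops with a common stem occur only in the dumbbell. Put
\[ \M(G)=\Hom_{\X^{\otimes T(G)}}\big(X^{\otimes T(G)},\h(\tw)(\widetilde G)\big). \]
By \eqref{eq:morita},
\begin{equation}\label{eq:model}
\M(G)\otimes X^{\otimes T(G)}\cong\h(\tw)(\widetilde G).
\end{equation}

\begin{lemma}\label{lem:model}
The functor $\M$ is a uniform hyperoperad of rank $d$. It agrees with $\h(\tw)$ on tail-free graphs, and the algebra of a tadpole loop $e$ in such a graph is $\X_e$.
\end{lemma}

\begin{proof}
The dimensions follow from \eqref{eq:model}. In type $(1,1)$ the structure maps are identities. For $G$ of another type, let $H=G/I$. Write $T(H)=T'\sqcup T''$, where the fibre over $v\in T'$ is a tail of $G$ and the fibre over $v\in T''$ is $Q$. Then $\widetilde H$ is a contraction of $\widetilde G$, and \eqref{eq:model} gives
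\begin{align*}
\h(\tw)(\widetilde G)&\cong\h(\tw)(\widetilde H)\otimes\bigotimes_{v\notin T(H)}\h(\tw)(\widetilde{G_v})\\
&\cong\M(H)\otimes X^{\otimes T'}\otimes X^{\otimes T''}\otimes\bigotimes_{v\notin T(H)}\big(\M(G_v)\otimes X^{\otimes T(G_v)}\big).
\end{align*}
We identify $X^{\otimes T''}$ with $\bigotimes_{v\in T''}\M(G_v)$. This uses orientations of the loops over $T''$, but their effect cancels by our choice of the action on $\M(Q)$. The other copies of $X$ make up $X^{\otimes T(G)}$. The isomorphism is linear over $\X^{\otimes T(G)}$, because each new loop lies in the same factor as its stem. Cancelling $X^{\otimes T(G)}$ defines $\nu_{G,I}$.

To check associativity, tensor the two composites with $X^{\otimes T(G)}$. Each becomes the map that evaluates every copy of $X$ against the factor containing the corresponding stem, and then reorders the factors $\tw_e$. So they agree. The last assertions follow from the construction.
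\end{proof}

By \eqref{eq:morita}, another choice of $X$ differs by a line. This changes $\M$ by a coboundary supported in type $(1,1)$. For the standard tail structure we can take $X=\tw$, and obtain $\h(\tw)$. For a one-dimensional twist $\uu$, we have $\End(\tw\otimes\uu)=\End(\tw)$. Taking $X\otimes\uu$ in place of $X$ gives
\begin{equation}\label{eq:line}
\h(\tw,\X)\otimes\h(\uu)\cong\h(\tw\otimes\uu,\X).
\end{equation}

\subsection{The classification}

\begin{proposition}\label{prop:reduce}
Every uniform hyperoperad $\D$ is isomorphic to $\h(\tw,\X)\otimes\mathfrak L$ for a twist $\tw$, a tail structure $\X$ and a cocycle $\mathfrak L$. Here $\X$ is standard if and only if the edges of $\Lambda$ are independent.
\end{proposition}

\begin{proof}
Take $\tw$ and $\iota$ from Proposition~\ref{prop:tailfree}, and put $X=\D(Q)$. Let $e$ be the loop of $\Lambda$ and $s$ its stem. Consider the embedding
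\[ \chi\colon\End(X)=A_e\subseteq A(\Lambda)\xrightarrow{\ \iota_\Lambda^{-1}\ }\End(\tw_s\otimes\tw_e), \]
and let $\X$ be its image. For a tadpole loop in any tail-free graph $G$, the embedding of $\End(X)$ in $A(G)$ is given under $\iota_G$ by the same map $\chi$. Indeed, in a trivalent refinement of $G$ the loop and its stem span $\Lambda$, and associativity of $\nu$ applies.

Condition (i) of Definition~\ref{def:tail} holds by construction. The flip of $e$ acts on $\D(\Lambda)$ by an element of $A_e$. By naturality of $\iota$, this element induces the same conjugation as $1\otimes\tau$. So it equals $\pm1\otimes\tau$, which proves (ii). Condition (iii) is Lemma~\ref{lem:basic}(b) for the dumbbell. Moreover, $\X$ is standard if and only if $A_e=A^s$, that is, if and only if $e$ and $s$ are independent.

Let $\M=\h(\tw,\X)$, formed with $X$ and $\chi$. We extend $\iota$ to isomorphisms $\End(\M(G))\to A(G)$ for all $G$. For $Q$ we take the identity of $\End(X)$. It is natural, because the two actions of the flip agree up to sign. A graph $G$ of type other than $(1,1)$ is obtained from the tail-free graph $\widetilde G$ by contracting the new loops. For both hyperoperads, the algebra of $G$ is therefore the commutant of the algebras of these loops. So $\iota_{\widetilde G}$ restricts to an isomorphism $\iota_G$.

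Let $H=G/I$. By associativity, the algebras of $H$ and of the $G_v$ embed in that of $\widetilde G$ through the algebras of $\widetilde H$ and of the $\widetilde{G_v}$. When $G_v=Q$, the embedding is as the algebra of a tadpole loop of $\widetilde H$. Hence compatibility of $\iota$ with $\widetilde G\to\widetilde H$ implies compatibility with $G\to H$.

It follows that
\[ \mathfrak L(G)=\Hom_{A(G)}(\M(G),\D(G)) \]
is a hyperoperad with invertible structure maps. By \eqref{eq:morita}, its values are lines, and evaluation is an isomorphism $\M\otimes\mathfrak L\cong\D$.
\end{proof}

For a cocycle $\mathfrak L$, let $\epsilon(\mathfrak L)=\pm1$ be the sign by which the swap acts on $\mathfrak L(C)$. It is multiplicative, and $\epsilon(\h(\uu))=(-1)^{\deg\uu}$. Proposition~\ref{prop:cocycle} shows that $\mathfrak L$ is a coboundary if and only if $\epsilon(\mathfrak L)=1$.

\begin{theorem}\label{thm:class}
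Every uniform hyperoperad is isomorphic to some $\h(\tw,\X)\otimes\D_\lin$. The hyperoperads $\h(\tw,\X)$ and $\h(\tw',\X')$ differ by a coboundary if and only if there is an isomorphism $\tw\otimes\uu\cong\tw'$ carrying $\X$ to $\X'$, for some one-dimensional twist $\uu$ of even degree.
\end{theorem}

\begin{proof}
Every cocycle is of the form $\h(\uu)\otimes\D_\lin$, with $\uu$ trivial or equal to $\R$. So the first statement follows from Proposition~\ref{prop:reduce} and \eqref{eq:line}. For $\uu$ of even degree, $\h(\uu)$ is a coboundary, which gives the ``if'' part of the second statement.

Conversely, suppose that $\h(\tw,\X)\otimes\D_\lin\cong\h(\tw',\X')$. The maps $\iota_G$ and $\chi$ were built from the structure maps alone. For these hyperoperads they are the evident identifications, and they recover $\X$ and $\X'$. Evaluating at $K$ thus gives an isomorphism $\End(\tw)\cong\End(\tw')$ that respects conjugation by the involutions and carries $\X$ to $\X'$. By \eqref{eq:morita}, it comes from an isomorphism of twists $\tw\otimes\uu\cong\tw'$ with $\uu$ one-dimensional.

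At $C$, the given isomorphism is linear over $\End(\tw)^{\otimes2}$. It therefore induces an equivariant isomorphism $\D_\lin(C)\cong\h(\uu)(C)$. Hence $(-1)^{\deg\uu}=\epsilon(\D_\lin)=1$.
\end{proof}

\subsection{Comparison to modules over the Brauer properad}

The typewise tensor product of a modular $\D$-operad with an ordinary modular operad is again a modular $\D$-operad. Through Theorem~\ref{thm:stoll}, this also defines the tensor product of a $\Br_\tw$-module with an ordinary modular operad.

\begin{definition}\label{def:presentation}
A \emph{Brauer presentation} of $\D$ consists of a non-zero finite-dimensional twist $\tw$, an invertible stable $\Sigma$-module $\lin$, and an equivalence $\Phi$ from $\Br_\tw$-modules to modular $\D$-operads. We require that $\Phi$ is given by $\lin\otimes-$ on underlying stable $\Sigma$-modules. We also require that, for each ordinary modular operad $\mathcal O$, the identification $\Phi(M\otimes\mathcal O)=\Phi(M)\otimes\mathcal O$ is one of modular $\D$-operads.
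\end{definition}

For uniform $\D$, the linear dual $\D^*$ is a hyperoperad, with the inverse transposes as structure maps. Let $\mathcal A$ be a modular $\D$-operad of \emph{finite type}, that is, finite-dimensional in each type. Its \emph{Feynman transform} $\mathsf F_\D\mathcal A$ is the free modular $\mathfrak K\otimes\D^*$-operad on $\mathcal A^*$, with a derivation $\partial$ added to the differential. On generators, $\partial$ is the transpose of the compositions along one-edge graphs, tensored with the generator of $\R^{-1}$. Invariants are identified with coinvariants by the norm map. For cocycles this is the construction of \cite[\S5]{GK}.

On the other side, let $M$ be a $\Br_\tw$-module of finite type, with $\tw$ finite-dimensional. Its dual $M^*$ is a comodule over the Brauer coproperad of $\tw^*$, by \cite[\S4.4]{Sto}. The cobar construction $\Omega_{\tw^*}M^*$ is the free $\Br_{\R^{-1}\otimes\tw^*}$-module on $M^*$. Its differential is twisted by the derivation given, up to a global sign, by the one-edge part of the coaction \cite[\S3.1, \S4.3]{Sto}.

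\begin{theorem}\label{thm:main}
For a hyperoperad $\D$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\D$ is uniform, and the edges of $\Lambda$ are independent.
\item $\D\cong\h(\tw)\otimes\D_\lin$ for a non-zero finite-dimensional twist $\tw$ and an invertible $\lin$.
\item $\D$ has a Brauer presentation.
\end{enumerate}
Given (b), there is a natural isomorphism
\[ \mathsf F_\D\big(\lin\otimes\Psi_\tw M\big)\cong\lin^{-1}\otimes\Psi_{\R^{-1}\otimes\tw^*}\big(\Omega_{\tw^*}M^*\big) \]
for $\Br_\tw$-modules $M$ of finite type.
\end{theorem}

\begin{proof}
Assume (a). Proposition~\ref{prop:reduce} gives $\D\cong\h(\tw)\otimes\mathfrak L$. Writing $\mathfrak L\cong\h(\uu)\otimes\D_\lin$ proves (b), with the twist $\tw\otimes\uu$. That (b) implies (a) is clear. If (b) holds, then $\lin\otimes\Psi_\tw(-)$ is a Brauer presentation by Theorem~\ref{thm:stoll}.

\paragraph{(c) implies (b).}
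Put $\mathfrak E=\h(\tw)\otimes\D_\lin$. The presentation gives an equivalence from modular $\mathfrak E$-operads to modular $\D$-operads over stable $\Sigma$-modules. It is therefore restriction along an isomorphism of monads $\theta\colon\MM_\D\to\MM_{\mathfrak E}$. Let
\[ \delta\colon\MM_\D(U\otimes W)\longrightarrow\MM_\D U\otimes\MM W \]
be the map of modular $\D$-operads that extends the inclusion of the generators, and define $\delta$ for $\mathfrak E$ in the same way. By the compatibility with tensor products, both $\delta\theta$ and $(\theta\otimes\id)\delta$ are maps of modular $\D$-operads. They agree on generators, so they are equal.

Fix a graph $G$. Let $F$ be the stable $\Sigma$-module freely generated by one element $f_v\in F(\!(g(v),\Leg(v))\!)$ for each vertex $v$. Its permutation basis gives it a diagonal and an augmentation. By naturality under rescaling of the $f_v$, the map $\theta$ preserves the part of $\MM_\D(F\otimes W)$ that has degree one in each $f_v$. This part is
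\[ \bigoplus_H\D(H)\otimes W(H), \]
where $H$ runs over all ways of joining the flags at the vertices of $G$ into a connected graph with numbered legs. No coinvariants occur, because the labels $f_v$ remove all automorphisms.

The diagonal followed by $\delta$ sends an element $x\otimes w$ of the summand $H$ to
\[ (H,x)\otimes(H,w)\in\MM_\D F\otimes\MM(F\otimes W). \]
Comparing the graphs in the two factors of $\delta\theta=(\theta\otimes\id)\delta$ shows that $\theta$ preserves each summand. It also shows that $\theta$ acts there as $\theta_H\otimes\id$, for an isomorphism $\theta_H\colon\D(H)\to\mathfrak E(H)$ that is independent of $W$. Applying the augmentation $F\otimes W\to W$, we see that $\theta$ is induced by the maps $\theta_G$ for every $W$. These maps are natural in $G$. The compatibility of $\theta$ with the monad multiplications, evaluated at $F$, says that they commute with $\nu$. Hence $\D\cong\mathfrak E$.

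\paragraph{The Feynman transform.}
Since $\D_\lin^*=\D_{\lin^{-1}}$, we have $\mathsf F_{\h(\tw)\otimes\D_\lin}(\lin\otimes\mathcal A)=\lin^{-1}\otimes\mathsf F_{\h(\tw)}\mathcal A$. So we may assume that $\lin$ is trivial. As $\mathfrak K\otimes\h(\tw)^*=\h(\R^{-1}\otimes\tw^*)$, Theorem~\ref{thm:stoll} identifies both sides with the same free graded operad on $M^*$. Both differentials are derivations, so it suffices to compare them on generators. There each is the internal differential plus the transpose of the one-edge compositions, up to a global sign in the second term. That sign can be changed by multiplying the generators of type $(g,n)$ by $(-1)^{3g-3+n}$.
\end{proof}

We record two situations in which the condition on $\Lambda$ can be omitted. We say that $\D$ \emph{ignores the genus labels} if it is pulled back from a hyperoperad defined on all connected graphs with legs and without genus labels.

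\begin{corollary}\label{cor:genus}
Every cocycle has a Brauer presentation. A hyperoperad that ignores the genus labels has a Brauer presentation if and only if it is uniform.
\end{corollary}

\begin{proof}
In rank one, all edges are independent. For the second statement, give the vertex of $\Lambda$ that carries the loop genus one. This does not change the algebras. Replacing that vertex by $\Delta$ produces a loopless trivalent graph, so Lemma~\ref{lem:loopless} applies.
\end{proof}

\begin{corollary}\label{cor:vanish}
Let $\D$ be uniform. Then, for some twist $\tw$, the modular $\D$-operads that vanish in type $(1,1)$ are equivalent to the $\Br_\tw$-modules that vanish in weight $0$ and arity $1$.
\end{corollary}

\begin{proof}
We may assume that $\D=\h(\tw,\X)$. Suppose that $\mathcal A(\!(1,1)\!)=0$. A modular $\D$-operad structure on $\mathcal A$ then consists of composition maps for the tail-free graphs. The associativity conditions for tail-free contractions remain as they are. The other conditions say that the composition vanishes on every graph with a tadpole loop. None of this depends on $\X$, so we may take $\X$ to be standard.
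\end{proof}

\subsection{Non-examples}

None of the conditions in Theorem~\ref{thm:main}(a) can be dropped. For the invertibility of the structure maps, it suffices to replace every $\nu_{G,I}$ of $\h(\tw)$ with $\emptyset\ne I\ne E(G)$ by zero. The other two conditions are more interesting.

\begin{example}\label{ex:tail}
Let $\tw=\tw_1\oplus\tw_2$ be a sum of non-zero finite-dimensional twists, and let $p$ be the projection onto $\tw_1$. For $\lambda\in k\setminus\{0,1\}$, put
\[ \gamma=1+(\lambda-1)\,p\otimes p,\qquad\X=\gamma\,(1\otimes\End(\tw))\,\gamma^{-1}. \]
The chain automorphism $\gamma$ commutes with $1\otimes\tau$, which gives (i) and (ii) of Definition~\ref{def:tail}. On the dumbbell, the two copies of $\gamma$ commute. So $\X_e$ and $\X_{e'}$ are obtained from $\End(\tw_e)$ and $\End(\tw_{e'})$ by conjugating with their product, which gives (iii).

For a non-zero map $f\colon\tw_2\to\tw_1$, we have $\gamma(1\otimes f)\gamma^{-1}=(1+(\lambda-1)p)\otimes f$. Hence $\X$ is not standard. Thus every rank $d\ge2$ contains uniform hyperoperads without a Brauer presentation.
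\end{example}

\begin{example}\label{ex:jacobi}
This example is modelled on the Jacobi coordinates of mechanics. Give each vertex the mass $m_v=2g(v)-2+n(v)>0$. Masses add under contraction. Put
\[ W(G)=\Big\{f\colon V(G)\to k\ \Big|\ \sum_vm_vf(v)=0\Big\}. \]
Pulling back functions and extending them by zero gives associative isomorphisms
\[ W(G/I)\oplus\bigoplus_vW(G_v)\cong W(G). \]
Hence the exterior algebra on $W(G)$, with generators in degree $1$, is a hyperoperad with invertible structure maps. Its dimension is $2^{|V(G)|-1}$, so it has no Brauer presentation.

On trees this dimension is $2^{|E(G)|}$. Nevertheless, the edges $c=p_1p_2$ and $e=p_2p_3$ of $P$ are not independent. The algebra $A_c$ contains the derivation given by the functional $f\mapsto f(p_1)-f(p_2)$. The algebra $A_e$ contains multiplication by the function with values $(0,1,-1)$. The commutator of these two operators is $-1$.
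\end{example}

\subsection{Final remarks}

\begin{remark}
We do not classify the non-uniform hyperoperads with invertible structure maps. Example~\ref{ex:jacobi} shows that such a classification needs new data, located at the vertices. By Theorem~\ref{thm:main}, none of these hyperoperads with non-zero finite-dimensional values has a Brauer presentation.
\end{remark}

\begin{remark}
The implication (c)$\Rightarrow$(b) uses both requirements of Definition~\ref{def:presentation}. We make no claim about abstract equivalences of categories that do not satisfy them.
\end{remark}

\appendix
\section{Cocycles}\label{app}

This appendix proves the rank one statement used in Theorem~\ref{thm:class}. A simple connectivity result reduces it to four small types, which we then treat by hand.

\subsection{Local systems on stable graphs}

Let $\mathcal G_{g,n}$ be the category of stable graphs of type $(g,n)$ with numbered legs and at least one edge. Its morphisms are contractions followed by isomorphisms that preserve the numbering.

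\begin{lemma}\label{lem:simply}
If $3g-3+n\ge3$, then $\mathcal G_{g,n}$ is connected, and every functor from it to a groupoid is isomorphic to a constant functor.
\end{lemma}

\begin{proof}
Consider a surface of genus $g$ with $n$ punctures. By Harer \cite[Theorem 3.5]{Har}, its curve complex is homotopy equivalent to a wedge of spheres. Their dimension is $n-4$ if $g=0$, it is $2g-2$ if $n=0$, and it is $2g-3+n$ otherwise. In our range the curve complex is therefore simply connected. We also use that the pure mapping class group is generated by Dehn twists \cite[Chapter 4]{FM}.

Sending a multicurve $\gamma$ to its dual graph $G_\gamma$ is a functor from the poset of simplices to $\mathcal G_{g,n}$. By the classification of surfaces, it is essentially surjective. For the same reason, every isomorphism $G_\gamma\to G_{\gamma'}$ is induced by a pure mapping class. In particular, $\mathcal G_{g,n}$ is connected.

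Let $\mathcal F$ be a functor to a groupoid. By simple connectivity, the contractions identify all the objects $\mathcal F(G_\gamma)$ with a single object, on which the pure mapping class group acts. The Dehn twist about a curve $c$ fixes $c$ and induces the identity of $G_{\{c\}}$. So it acts trivially, and hence the whole group does. The identifications are therefore compatible with all morphisms.
\end{proof}

\subsection{The obstruction to being a coboundary}

\begin{proposition}\label{prop:cocycle}
A cocycle $\mathfrak L$ is isomorphic to a coboundary if and only if $\epsilon(\mathfrak L)=1$.
\end{proposition}

\begin{proof}
The swap of $C$ fixes the legs and acts by a transposition at each of the two vertices. So $\epsilon(\D_\lin)=1$ for every $\lin$.

Now assume that $\epsilon(\mathfrak L)=1$. We trivialize $\mathfrak L$ one type at a time, modifying it by coboundaries. We take the types in the order $(0,3)$, $(0,4)$, $(0,5)$, $(1,1)$, $(1,2)$, and then by increasing complexity. When we reach $(g,n)$, all types of vertices of graphs in $\mathcal G_{g,n}$ have been treated. The structure maps therefore give isomorphisms $\mathfrak L(G/I)\cong\mathfrak L(G)$ for $I\ne E(G)$.

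Call $\mathfrak L$ \emph{constant} in type $(g,n)$ if there are a one-dimensional $\Sigma_n$-module $\ell$ and isomorphisms $\mathfrak L(G)\cong\ell(\Leg(G))$, for all $G$ with an edge, that are compatible with these maps and with all isomorphisms of graphs. In that case we tensor with the coboundary of $\ell^{-1}$, supported in type $(g,n)$. This extends the trivialization and leaves the earlier types unchanged.

Suppose that $\mathcal G_{g,n}$ is connected and that the restriction of $\mathfrak L$ to it is isomorphic to a constant functor. Then $\mathfrak L$ is constant in type $(g,n)$: take $\ell$ to be the limit, with $\Sigma_n$ acting by renumbering. By Lemma~\ref{lem:simply}, only the types of complexity at most two remain.

\paragraph{Genus zero.}
Consider involutions of $K$ and of $P$ that exchange the two end vertices. They act on $\mathfrak L(K)$ and $\mathfrak L(P)$ by a pair of signs. The coboundary of an odd line with trivial action in type $(0,3)$ multiplies this pair by $(-1,-1)$. The coboundary of the sign representation in degree $0$ in type $(0,3)$ multiplies it by $(1,-1)$. So we may assume that both signs are $1$. Later coboundaries do not change them, since both involutions permute the legs evenly.

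The group $\Aut(K)$ is generated by its involution and a leg transposition. Its character on $\mathfrak L(K)$ thus extends to $\Sigma_4$, and $\mathfrak L$ is constant in type $(0,4)$.

In type $(0,5)$ the graphs with an edge are $P$ and $K'$, and all contractions $P\to K'$ differ by automorphisms. The two leg transpositions of $P$ are conjugate in $\Aut(P)$, and they map to transpositions at the two vertices of $K'$. So all leg transpositions act by the same sign. Since the involution of $P$ acts trivially, the characters on $\mathfrak L(P)$ and $\mathfrak L(K')$ are restrictions of one character of $\Sigma_5$. Hence $\mathfrak L$ is constant in type $(0,5)$.

\paragraph{Type $(1,1)$.}
We must show that the flip acts trivially on $\mathfrak L(Q)$. Write $[\phi]_G$ for the scalar by which an automorphism $\phi$ acts on $\mathfrak L(G)$. This scalar is unchanged by contracting an invariant tree of type $(0,4)$ or $(0,5)$, because those types are trivialized. If $\phi$ induces the identity of $G/I$, the scalar can be computed on the fibres.

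Let $C'$ be as in the proof of Lemma~\ref{lem:loopless}. Passing through $C^+$ gives $[\mathrm{swap}]_{C'}=[\mathrm{swap}]_C=1$. Passing through a trivalent refinement of $O'$ with a tadpole loop gives $[\mathrm{flip}]_{O'}=[\mathrm{flip}]_Q$.

Now take the reflection of $\Delta$ that exchanges the legs $2$ and $3$. It preserves the edge between their vertices, and also the pair formed by the other two edges. Contracting either gives
\[ [\mathrm{swap}]_{C'}\,[(2\,3)]_{C'}=[\mathrm{flip}]_{O'}\,[(2\,3)]_{O'}. \]
Contracting one edge of $C'$ gives $[(2\,3)]_{C'}=[(2\,3)]_{O'}$. Hence $[\mathrm{flip}]_Q=1$.

\paragraph{Type $(1,2)$.}
Up to isomorphism, $\mathcal G_{1,2}$ has four objects. Its non-invertible morphisms form the diagram
\[ \Lambda/e\longleftarrow\Lambda\longrightarrow O\longleftarrow C, \]
where $e$ is the loop, and each arrow is unique up to automorphisms. The graph $\Lambda/e$ has no non-trivial automorphisms preserving the numbering. So the flip of $\Lambda$ acts trivially, and hence so does the flip of $O$. The swap of $C$ acts trivially by assumption. As the diagram is a tree, $\mathfrak L$ is constant in type $(1,2)$.
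\end{proof}

\end{document}
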